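\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\G}{G_2}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\title{Integral geometry under small families of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

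\begin{document}

\begin{abstract}
The kinematic formulas of Blaschke, Chern and Santal\'o in $\R^n$ are shown to remain valid when the rotation group is replaced by a suitable smooth family of rotations of dimension at most $4n-10$. The same is proved for the kinematic formulas of every compact connected subgroup. Linear growth is optimal: a family with a finite kinematic formula has dimension at least $n-1$, and this value is attained exactly for $n=2,4,8$. For $n=7$ and $n=8$, minimal families are obtained from the complements of $\G$ and $\Spin(7)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Euclidean vector space of dimension $n \geq 2$ with unit sphere $S$, and let $\mathcal{K}(V)$ be the set of its compact convex subsets. A valuation is a map $\mu:\mathcal{K}(V) \to \mathbb{C}$ with $\mu(\emptyset)=0$ such that $\mu(K \cup L)+\mu(K \cap L)=\mu(K)+\mu(L)$ whenever $K \cup L$ is convex. The continuous, translation invariant valuations form a Banach space $\Val$. It contains the intrinsic volumes $\mu_0=\chi,\mu_1,\ldots,\mu_n=\vol$.

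The starting point of integral geometry is the principal kinematic formula
\begin{equation} \label{eq_pkf}
 \int_{\SO(V)} \int_V \chi(K \cap (gL+x))\,dx\,dg=\sum_{k=0}^n \binom{n}{k}^{-1}\frac{\omega_k\omega_{n-k}}{\omega_n} \mu_k(K)\mu_{n-k}(L).
\end{equation}
Here $dg$ is the Haar probability measure and $\omega_k$ is the volume of the unit ball in $\R^k$. Its remarkable feature is that the right hand side is a \emph{finite} sum in which $K$ and $L$ are separated. Over which sets of rotations can one average and still get such a formula?

For compact groups the answer is due to Alesker \cite{ale00}, \cite{ale07}: the space of $G$-invariant elements of $\Val$ has finite dimension precisely when $G$ is transitive on $S$. By the work of Montgomery--Samelson and Borel, the connected groups with this property are
\begin{equation} \label{eq_list}
\begin{gathered}
 \SO(l),\ \U(l),\ \SU(l),\ \Sp(l),\ \Sp(l) \cdot \U(1),\ \Sp(l) \cdot \Sp(1),\\
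 \G,\ \Spin(7),\ \Spin(9).
\end{gathered}
\end{equation}
Working out their formulas has been a main theme of the subject. We refer to \cite{ale03}, \cite{befu11}, \cite{be09} for the unitary groups, to \cite{be12}, \cite{beso17} for the symplectic groups, to Bernig's paper \cite{be11} for $\G$ and $\Spin(7)$, and to \cite{kowa} for $\Spin(9)$.

Every group in \eqref{eq_list} has dimension at least $n(n+2)/8$, and in odd dimensions $n \neq 7$ the list offers nothing but $\SO(n)$. We show that this scarcity is caused by the group law and not by integral geometry. Once the rotations are no longer required to form a group, the least possible dimension is \emph{linear} in $n$. In particular, \eqref{eq_pkf} holds exactly, for all $K$ and $L$, with a smooth positive measure on a family of dimension at most $4n-10$. We do not know of an earlier finite kinematic formula over a family of subquadratic dimension. We determine the order of growth of the least dimension for all $n$, but its exact value only for $n=2,3,4,7,8$.

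The method in \cite{be11} rests on the fact that $\G$ and $\Spin(7)$ are transitive on pairs of unit vectors with a given angle. We use the infinitesimal form of this property. It makes sense for any submanifold of $\SO(V)$ and can be achieved with $4n-10$ parameters. It forces a measure on the submanifold to act like a smooth function on products of two matrix coefficients of $\Val$. Finitely many translates then give an approximate formula, and a small change of the density removes the error completely.

Three ideas in this argument have predecessors. Families of maps with a submersion property were used by Fu \cite{fu16} to produce smooth valuations. The passage from a sampling inequality to positive quadrature weights is familiar for \emph{finite-dimensional} spaces of polynomials \cite{mnw01}, \cite{gro20}; see also \cite{seza84}. Here it has to be carried out on an infinite-dimensional space. Finally, the search for small families that carry all the information of an integral transform goes back to Gelfand and his school \cite{ggg03}.

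\section{Results}

\begin{Definition}
A \emph{family of rotations} of dimension $d$ consists of a smooth $d$-dimensional manifold $M$, not necessarily connected, a smooth map $\iota:M \to \SO(V)$, and a probability measure $\beta$ on $M$ with smooth, compactly supported density. We write $m:=\iota_*\beta$.
\begin{enumerate}
 \item[(i)] The family has a \emph{finite kinematic formula} if there are finitely many functions $\alpha_i,\alpha_i'$ on $\mathcal{K}(V)$ such that for all $K,L$
\begin{displaymath}
 \int \int_V \chi(K \cap (gL+x))\,dx\,dm(g)=\sum_i \alpha_i(K)\alpha_i'(L).
\end{displaymath}
 \item[(ii)] Let $G \subset \SO(V)$ be a compact subgroup. The family is \emph{$G$-exact} if $\iota(M) \subset G$ and
\begin{displaymath}
 \int \mu(gK)\,dm(g)=\int_G \mu(gK)\,dg, \quad \mu \in \Val,\ K \in \mathcal{K}(V).
\end{displaymath}
 \item[(iii)] The family is \emph{submersive} if for each $v \in S$ the map $M \to S$, $p \mapsto \iota(p)v$, is a submersion at all points of $\supp \beta$.
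\end{enumerate}
\end{Definition}

For a compact group with its Haar measure, (i) and (iii) both amount to transitivity on the sphere.

\begin{Theorem} (Exact families of linear dimension)\\ \label{thm_main}
Let $n \geq 4$ and let $G \subset \SO(V)$ be a compact connected subgroup. There is a $G$-exact family of dimension at most $4n-10$. If $G$ is transitive on $S$, it can be chosen submersive.
\end{Theorem}

\begin{Corollary} (Kinematic formulas)\\ \label{cor_kin}
For such a family, all $\mu \in \Val$ and all $K,L \in \mathcal{K}(V)$,
\begin{align*}
 \int \int_V \mu(K \cap (gL+x))\,dx\,dm(g) & =\int_G \int_V \mu(K \cap (gL+x))\,dx\,dg,\\
 \int \mu(K+gL)\,dm(g) & =\int_G \mu(K+gL)\,dg.
\end{align*}
Hence, for each group in \eqref{eq_list}, all kinematic and additive kinematic formulas hold over a family of dimension at most $4n-10$. This applies in particular to \eqref{eq_pkf}.
\end{Corollary}

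\proof
For fixed $K$, the maps $L \mapsto \int_V \mu(K \cap (L+x))dx$ and $L \mapsto \mu(K+L)$ belong to $\Val$.
\endproof

The construction also gives Crofton formulas in which the Grassmannian $\Gr_k(V)$, of dimension $k(n-k)$, is replaced by a family of planes of dimension at most $4n-10$. We write $K|E$ for the orthogonal projection of $K$ onto $E$.

\begin{Theorem} (Crofton formulas)\\ \label{thm_crofton}
Let $n \geq 4$. The family in Theorem \ref{thm_main} for $G=\SO(V)$ can be chosen such that the following holds for all $1 \leq k \leq n-1$ and $E \in \Gr_k(V)$, with $E_p:=\iota(p)^{-1}E$.
\begin{enumerate}
 \item[(i)] For each smooth, even $\mu \in \Val$ of degree $k$ there is $f \in C^\infty(M)$ with
\begin{displaymath}
 \mu(K)=\int_M \vol_k(K|E_p)f(p)\,d\beta(p), \quad K \in \mathcal{K}(V).
\end{displaymath}
For $\mu=\mu_k$ one may take $f$ constant.
 \item[(ii)] An origin-symmetric convex body with non-empty interior is determined, among such bodies, by the numbers $\vol_k(K|E_p)$, $p \in \supp\beta$.
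\end{enumerate}
\end{Theorem}

Let $\kappa(n)$ be the least dimension of a family with a finite kinematic formula. By Lemma \ref{lemma_rank} below, it is also the least dimension of an $\SO(V)$-exact family.

\begin{Theorem} (The least dimension)\\ \label{thm_minimal}
For all $n \geq 2$ we have $\kappa(n) \geq n-1$, with equality if and only if $n \in \{2,4,8\}$. Moreover $\kappa(3)=3$, $\kappa(7)=7$, and $\kappa(n) \leq 4n-10$ for $n \geq 4$.
\end{Theorem}

The values for $n=7,8$ come from the octonions $\Oc$. Let $S^7 \subset \Oc$ be the unit sphere and $da$ its invariant probability measure.

\begin{Theorem} (Octonionic families)\\ \label{thm_octonions}
The following two families, parametrized by $M=S^7$, have finite kinematic formulas.
\begin{enumerate}
 \item[(i)] $V=\Oc$, $\iota(a)x=ax$, and $\beta=da$.
 \item[(ii)] $V=\im \Oc$, $\iota(a)x=ax\bar a$, and $\beta$ proportional to $(\re a)^{16}da$.
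\end{enumerate}
\end{Theorem}

Neither family is a group. Their tangent spaces at the identity are the orthogonal complements of $\mathfrak{spin}(7)$ in $\mathfrak{so}(8)$ and of $\mathfrak{g}_2$ in $\mathfrak{so}(7)$.

For submersive families, topology shows that Theorem \ref{thm_main} is asymptotically sharp up to a factor of $2$.

\begin{Theorem} (Submersive families)\\ \label{thm_submersive}
If there is a submersive family of dimension $d$, then $\R P^{n-1}$ immerses in $\R^{\max\{d,n\}}$. Consequently $d \geq 2n-O(\log n)$. If $n-1$ is a power of $2$, then $d \geq 2n-3$.
\end{Theorem}

\section{Tools}

Convergence in $\Val$ is uniform convergence on compact subsets of $\mathcal{K}(V)$. The normal cycle $N(K) \subset V \times S$ of a non-empty $K \in \mathcal{K}(V)$ is a compact oriented Lipschitz manifold of dimension $n-1$. Let $\tau(x,v) \in \Lambda^{n-1}(V \oplus V)$ be its unit orienting multivector. A smooth map $\omega:S \to \Lambda^{n-1}(V \oplus V)^* \otimes \mathbb{C}$ defines a translation invariant form on $V \times S$, hence an element $\mu_\omega(K):=\int_{N(K)}\omega$ of $\Val$. Since $N(gK)=gN(K)$,
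\begin{equation} \label{eq_normal_cycle}
 \mu_\omega(gK)=\int_{N(K)} \langle \omega(gv),g\tau(x,v)\rangle\, d\mathcal{H}^{n-1}(x,v), \quad g \in \SO(V).
\end{equation}
The coordinates of $g\tau$ are polynomials of degree $n-1$ in the matrix entries of $g$. The valuations $c\vol+\mu_\omega$ are called \emph{smooth}.

\begin{Theorem} (Alesker, \cite{ale01}, \cite{ale06})\\ \label{thm_dense}
The smooth valuations are dense in $\Val$. So is the span of the valuations $\vol(\cdot+A)$, $A \in \mathcal{K}(V)$.
\end{Theorem}

\begin{Theorem} (Alesker--Bernstein, \cite{albe04}, see also \cite{ale03})\\ \label{thm_cosine}
Each smooth, even valuation of degree $k$ has the form $K \mapsto \int_{\Gr_k(V)} \vol_k(K|F)\psi(F)dF$ with $\psi \in C^\infty(\Gr_k(V))$.
\end{Theorem}

We will use the Peter--Weyl theorem for a compact connected group $G$ in the following form. The \emph{block} of an irreducible unitary representation $(\pi,V_\pi)$ is the span of its matrix coefficients. Under right translations it is a sum of copies of $V_\pi$. A closed subspace $\mathcal{H} \subset L^2(G)$ which is stable under left and right translations is a Hilbert sum of blocks, and the algebraic sum of these blocks is uniformly dense in $\mathcal{H} \cap C(G)$. Let $c_\pi \geq 0$ be the Casimir eigenvalue of $\pi$. If matrices $B_\pi$ satisfy $\|B_\pi\|=O((1+c_\pi)^{-N})$ for every $N$, then $\sum_\pi \dim V_\pi \cdot \tr(B_\pi \pi(g)^{-1})$ converges to a smooth function \cite{sug71}.

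A family of rotations defines a bounded operator $A_m$ on $\Val$ by
\begin{displaymath}
 A_m\mu(K):=\int \mu(gK)\,dm(g).
\end{displaymath}

\begin{Lemma} \label{lemma_rank}
A family has a finite kinematic formula if and only if $A_m$ has finite rank. In this case a convex combination of finitely many of its left translates is an $\SO(V)$-exact family of the same dimension.
\end{Lemma}

\proof
Put $\nu_K:=\vol(\cdot+(-K))$. Then $\int_V \chi(K \cap (gL+x))dx=\nu_K(gL)$, so the kinematic integral equals $A_m\nu_K(L)$. A finite formula therefore exists if and only if the valuations $A_m\nu_K$ span a finite-dimensional space. By Theorem \ref{thm_dense}, this means that $A_m$ has finite rank.

The operator $A_m$ preserves every $\SO(V)$-isotypic component of $\Val$. If it has finite rank, it vanishes on all components except the trivial one and those of finitely many non-trivial types $\pi_1,\ldots,\pi_s$. The Haar average of $\gamma \mapsto \bigoplus_j \pi_j(\gamma^{-1})$ is zero. By Carath\'eodory's theorem, there are $\gamma_1,\ldots,\gamma_r \in \SO(V)$ and weights $t_i>0$ with sum $1$ such that $\sum_i t_i\pi_j(\gamma_i^{-1})=0$ for all $j$.

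Set $m':=\sum_i t_i (\gamma_i)_*m$, which comes from a family on $r$ copies of $M$. We have $A_{m'}\mu=A_m(\sum_i t_i\, \mu \circ \gamma_i)$. Thus $A_{m'}$ fixes invariant valuations and kills every non-trivial isotypic component. These components and the invariants span a dense subspace, so $A_{m'}$ is the Haar average.
\endproof

\section{Construction of exact families}

In this section $n \geq 4$, and $G \subset \SO(V)$ is compact and connected. Its Lie algebra $\g \subset \mathfrak{so}(V) \cong \Lambda^2V$ carries the induced invariant scalar product.

Let $\mathcal{P}_j$ be the space of functions on $G$ given by complex polynomials of degree at most $j$ in the matrix entries. We consider functions on $G$ of the following two kinds:
\begin{align}
 & g \mapsto f(gv)q(g), && f \in C(S),\ v \in S,\ q \in \mathcal{P}_{n-1}; \label{eq_kind1}\\
 & g \mapsto f(gv_1,gv_2)q(g), && f \in C(S \times S),\ v_1,v_2 \in S,\ q \in \mathcal{P}_{2n-2}. \label{eq_kind2}
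\end{align}
Let $\mathcal{H}_1$ and $\mathcal{H}_2$ be their closed spans in $L^2(G)$, and put $\mathcal{C}_i:=\mathcal{H}_i \cap C(G)$. These spaces contain the constants and are stable under complex conjugation and under left and right translations.

A product of two functions \eqref{eq_kind1} is of the form \eqref{eq_kind2}. Multiplication by a bounded function is continuous on $L^2(G)$. Passing to the closure in one factor at a time, we obtain
\begin{equation} \label{eq_products}
 \mathcal{C}_1 \cdot \mathcal{C}_1 \subset \mathcal{C}_2.
\end{equation}
The integrand in \eqref{eq_normal_cycle} is a finite sum of functions \eqref{eq_kind1}. As $\mathcal{C}_1$ is uniformly closed, Theorem \ref{thm_dense} shows that
\begin{equation} \label{eq_coefficients}
 (g \mapsto \mu(gK)) \in \mathcal{C}_1, \quad \mu \in \Val,\ K \in \mathcal{K}(V).
\end{equation}

By a \emph{stabilizer} we mean the subgroup $H \subset G$ fixing two given vectors $v_1,v_2 \in S$, possibly equal. We write $\h$ for its Lie algebra and $\h^\perp$ for the orthogonal complement of $\h$ in $\g$.

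\begin{Lemma} \label{lemma_patch}
There are an open ball $M_0$ of dimension $d \leq 4n-10$, an immersion $\iota_0:M_0 \to G$ and a constant $c>0$ with the following property. Let $P_p$ be the orthogonal projection of $\g$ onto $T_p:=\iota_0(p)^{-1}d\iota_0(T_pM_0)$. Then for every stabilizer $H$,
\begin{equation} \label{eq_transversal}
 |P_pZ| \geq c|Z|, \quad p \in M_0,\ Z \in \h^\perp.
\end{equation}
\end{Lemma}

\proof
The orthogonal complement of $\{Y \in \mathfrak{so}(V): Yv_1=Yv_2=0\}$ consists of the elements $v_1 \wedge x_1+v_2 \wedge x_2$, which have rank at most $4$. The space $\h^\perp$ is the orthogonal projection of this complement to $\g$.

The skew matrices of rank at most $4$ form an algebraic cone of dimension $4n-10$. Let $\Sigma$ be the closure of its projection to $\g$. This is a closed semialgebraic cone of dimension at most $4n-10$ which contains $\h^\perp$ for every stabilizer.

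If $\dim \g \leq 4n-10$, put $T:=\g$. Otherwise, note that the unit vectors in $\Sigma$ form a finite union of manifolds of dimension less than $4n-10$. By transversality, a generic linear map $\g \to \R^{4n-10}$ is onto and vanishes at none of them. Let $T$ be the orthogonal complement of its kernel. In both cases $T^\perp \cap \Sigma=\{0\}$, so by compactness the projection to $T$ is bounded from below on the unit vectors of $\Sigma$. We take for $\iota_0$ the exponential map on a small ball $M_0 \subset T$ around the origin.
\endproof

Fix a probability measure $\beta_0$ on $M_0$ with smooth, compactly supported density, and put $b:=(\iota_0)_*\beta_0$. In general $b$ is singular with respect to Haar measure. The next proposition says that functions in $\mathcal{C}_2$ cannot detect this.

\begin{Proposition} \label{prop_smooth}
There is a real function $u \in C^\infty(G)$ with
\begin{displaymath}
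 \int \varphi\, db=\int_G \varphi u\, dg, \quad \varphi \in \mathcal{C}_2.
\end{displaymath}
\end{Proposition}

\proof
Let $\pi$ be an irreducible representation whose block lies in $\mathcal{H}_2$, and put $B_\pi:=\int \pi(g)db(g)$. We will show that $B_\pi$ decays rapidly. All constants below are independent of $\pi$ and of the stabilizers involved.

\emph{Step 1: a subspace on which a stabilizer acts boundedly.} Choose $C_0$ such that each $Y \in \g$ acts on $\mathcal{P}_{2n-2}$, by right translation, with norm at most $C_0|Y|$.

Some function \eqref{eq_kind2} has a non-zero component in the block of $\pi$. Let $H$ be the stabilizer of the corresponding vectors $v_1,v_2$. The factor $f(gv_1,gv_2)$ is right $H$-invariant. Multiplying by this factor and projecting to the block therefore gives a non-zero $H$-equivariant map from $\mathcal{P}_{2n-2}$ to a sum of copies of $V_\pi$. Hence $V_\pi$ contains a non-zero $H$-submodule $W$ isomorphic to a submodule of $\mathcal{P}_{2n-2}$. Since the norm of a skew-hermitian operator is its spectral radius,
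\begin{equation} \label{eq_bounded}
 |\pi(Y)w| \leq C_0|Y||w|, \quad Y \in \h,\ w \in W.
\end{equation}
For each $g \in G$, the stabilizer $gHg^{-1}$ and the subspace $\pi(g)W$ satisfy \eqref{eq_bounded} as well.

\emph{Step 2: a splitting.} Let $Q$ be the orthogonal projection of $\g$ onto $\h^\perp$. By \eqref{eq_transversal}, the operator $QP_pQ$ on $\h^\perp$ is at least $c^2$. For a unit vector $X \in \g$ set
\begin{displaymath}
 t(p):=P_pQ\,(QP_pQ|_{\h^\perp})^{-1}QX \in T_p, \qquad y(p):=X-t(p).
\end{displaymath}
Then $Qt(p)=QX$, so $y(p) \in \h$. The derivatives of $t$ and $y$ of any given order are bounded on $\supp \beta_0$, uniformly in $H$ and $X$. The same is true of the vector field $\xi$ on $M_0$ defined by $\iota_0^{-1}d\iota_0(\xi)=t$.

\emph{Step 3: integration by parts.} Define linear maps $\Phi_j:\g^{\otimes j} \otimes W \to V_\pi$ by
\begin{displaymath}
 \Phi_j(X_1 \otimes \cdots \otimes X_j \otimes w):=\pi(X_1)\cdots\pi(X_j)w.
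\end{displaymath}
They are $H$-equivariant. By \eqref{eq_bounded}, an element $Y \in \h$ acts on $\g^{\otimes j} \otimes W$ with norm at most $C_j'|Y|$. For a smooth function $\theta$ on $M_0$ with support in $\supp \beta_0$, put
\begin{displaymath}
 I_j(\theta,z):=\int_{M_0} \theta(p)\,\pi(\iota_0(p))\Phi_j(z)\,dp, \quad z \in \g^{\otimes j} \otimes W.
\end{displaymath}
We claim that
\begin{equation} \label{eq_induction}
 |I_j(\theta,z)| \leq C_j''\,\|\theta\|_{C^j}\,|z|.
\end{equation}
For $j=0$ this holds because $\pi$ is unitary. For the inductive step it is enough to treat tensors $X \otimes z$, with $X$ in an orthonormal basis of $\g$. Write $y(p)=\sum_i y_i(p)Y_i$ in an orthonormal basis of $\h$. Then
\begin{displaymath}
 \pi(\iota_0)\Phi_{j+1}(X \otimes z)=\xi\big(\pi(\iota_0)\Phi_j(z)\big)+\sum_i y_i\,\pi(\iota_0)\Phi_j(Y_i \cdot z).
\end{displaymath}
Integrating against $\theta$ gives
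\begin{displaymath}
 I_{j+1}(\theta,X \otimes z)=-I_j(\operatorname{div}(\theta\xi),z)+\sum_i I_j(\theta y_i,Y_i \cdot z).
\end{displaymath}
Together with Step 2, this proves \eqref{eq_induction}.

\emph{Step 4: decay.} For an orthonormal basis $(X_i)$ of $\g$, the operator $1-\sum_i \pi(X_i)^2$ is the scalar $1+c_\pi$. We expand its $N$-th power and apply \eqref{eq_induction}, taking for $\theta$ the density of $\beta_0$. This yields
\begin{displaymath}
 |B_\pi w| \leq C(N)(1+c_\pi)^{-N}|w|, \quad w \in W.
\end{displaymath}
By the end of Step 1, the same bound holds on $\pi(g)W$ for every $g \in G$. For a unit vector $w \in W$, Schur's orthogonality relations now give
\begin{displaymath}
 \|B_\pi\|_{HS}^2=\dim V_\pi \int_G |B_\pi\pi(g)w|^2dg \leq C(N)^2\dim V_\pi \cdot (1+c_\pi)^{-2N}.
\end{displaymath}
By Weyl's formula, $\dim V_\pi$ is bounded by a power of $1+c_\pi$. Hence
\begin{displaymath}
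 u(g):=\sum_\pi \dim V_\pi \cdot \tr(B_\pi\pi(g)^{-1})
\end{displaymath}
is smooth, where the sum runs over the blocks in $\mathcal{H}_2$. By the orthogonality relations, the asserted identity holds for $\varphi$ in each of these blocks. It extends to $\mathcal{C}_2$ by uniform density. Since $b$ is real and $\mathcal{C}_2$ is stable under conjugation, we may replace $u$ by its real part.
\endproof

\begin{Proposition} \label{prop_sampling}
There is a family $(M,\iota,\beta)$ in $G$, made of finitely many left translates of $\iota_0$, such that
\begin{equation} \label{eq_exact}
 \int \varphi\,dm=\int_G \varphi\,dg, \quad \varphi \in \mathcal{C}_1.
\end{equation}
Moreover, for each $\psi \in C^\infty(G)$ there is $f_\psi \in C^\infty(G)$ such that
\begin{equation} \label{eq_weighted}
 \int \varphi f_\psi\,dm=\int_G \varphi\psi\,dg, \quad \varphi \in \mathcal{C}_1.
\end{equation}
\end{Proposition}

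\proof
Fix an integer $s>\frac12\dim G$ and a number $\epsilon>0$. Taking $\varphi=1$ in Proposition \ref{prop_smooth} gives $\int_G u\,dg=1$. So the continuous map $G \to C^s(G)$, $\gamma \mapsto u(\gamma^{-1}\cdot)$, has the constant function $1$ as its integral. Approximating this integral by a Riemann sum, we find $\gamma_1,\ldots,\gamma_r \in G$ and weights $t_i>0$ with sum $1$ such that
\begin{displaymath}
 \tilde u:=\sum_i t_i\,u(\gamma_i^{-1}\cdot) \quad \text{satisfies} \quad \|\tilde u-1\|_{C^s}<\epsilon.
\end{displaymath}
Put $\tilde b:=\sum_i t_i(\gamma_i)_*b$. As $\mathcal{C}_2$ is stable under left translations,
\begin{equation} \label{eq_tilde}
 \int \varphi\,d\tilde b=\int_G \varphi\tilde u\,dg, \quad \varphi \in \mathcal{C}_2.
\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(G)$ onto $\mathcal{H}_1$. It commutes with translations and hence with the Laplacian. It is therefore a contraction on each Sobolev space $H^j(G)$, and it preserves smoothness. Define an operator $\Theta$ on $\mathcal{H}_1$ by
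\begin{displaymath}
 \Theta\varphi:=\Pi(\tilde u\varphi).
\end{displaymath}
Both on $\mathcal{H}_1$ and on $\mathcal{H}_1 \cap H^s(G)$ we have $\|\Theta-\mathrm{id}\| \leq C\epsilon$, with $C$ depending only on $G$ and $s$. For small $\epsilon$, the Neumann series shows that $\Theta$ is invertible on both spaces. By the Sobolev embedding $H^s(G) \subset C(G)$, we may also assume that
\begin{displaymath}
 \vartheta:=\Theta^{-1}1 \quad \text{satisfies} \quad \sup_G|\vartheta-1| \leq \tfrac12.
\end{displaymath}
The function $\vartheta$ is real, since $\Theta$ commutes with conjugation.

Next we check that $\Theta^{-1}$ preserves smoothness. Let $R_h$ be right translation by $h \in G$. The operator $R_h\Theta R_h^{-1}$ is $\varphi \mapsto \Pi((R_h\tilde u)\varphi)$, which depends smoothly on $h$ in the operator norm. If $\varphi \in \mathcal{H}_1$ is smooth, then
\begin{displaymath}
 R_h\Theta^{-1}\varphi=(R_h\Theta R_h^{-1})^{-1}R_h\varphi
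\end{displaymath}
is a smooth $L^2$-valued function of $h$. Thus all left invariant derivatives of $\Theta^{-1}\varphi$ are in $L^2(G)$, and $\Theta^{-1}\varphi$ is smooth.

Given $\psi \in C^\infty(G)$, it follows that $\vartheta_\psi:=\Theta^{-1}\Pi\psi$ is a smooth element of $\mathcal{C}_1$. Let $\varphi \in \mathcal{C}_1$. By \eqref{eq_products}, we may apply \eqref{eq_tilde} to $\varphi\vartheta_\psi$. Since $\bar\varphi \in \mathcal{H}_1$, we get
\begin{equation} \label{eq_key}
 \int \varphi\vartheta_\psi\,d\tilde b=\int_G \varphi\,\tilde u\vartheta_\psi\,dg=\int_G \varphi\,\Theta\vartheta_\psi\,dg=\int_G \varphi\,\Pi\psi\,dg=\int_G \varphi\psi\,dg.
\end{equation}

Let $M$ be the disjoint union of $r$ copies of $M_0$. On the $i$-th copy put $\iota:=\gamma_i\iota_0$ and $\beta:=t_i(\vartheta \circ \iota)\beta_0$. This is a positive measure with smooth, compactly supported density, and $m=\vartheta\tilde b$. For $\psi=1$, equation \eqref{eq_key} is \eqref{eq_exact}. In particular $\beta$ has total mass $1$. For general $\psi$ it is \eqref{eq_weighted}, with $f_\psi:=\vartheta_\psi/\vartheta$.
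\endproof

\proof[Proof of Theorem \ref{thm_main}]
The family from Proposition \ref{prop_sampling} has dimension at most $4n-10$. It is $G$-exact by \eqref{eq_coefficients} and \eqref{eq_exact}.

Let $H$ be the stabilizer of a single vector $v \in S$. By \eqref{eq_transversal} we have $T_p+\h=\g$, hence $T_pv=\g v$. If $G$ is transitive on $S$, this is the whole tangent space $v^\perp$. Thus $\iota_0$ and its left translates are submersive.
\endproof

\proof[Proof of Theorem \ref{thm_crofton}]
Take the family from Proposition \ref{prop_sampling} for $G=\SO(V)$. The function
\begin{displaymath}
 \varphi_K(g):=\vol_k(K|g^{-1}E)=\vol_k((gK)|E)
\end{displaymath}
lies in $\mathcal{C}_1$ by \eqref{eq_coefficients}. By Theorem \ref{thm_cosine}, there is $\psi \in C^\infty(G)$ with $\mu(K)=\int_G \varphi_K\psi\,dg$ for all $K$. Now (i) follows from \eqref{eq_weighted}, with $f:=f_\psi \circ \iota$. For $\mu_k$ we use Kubota's formula, in which $\psi$ is constant, and \eqref{eq_exact}.

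If $\varphi_K-\varphi_L$ vanishes on $\iota(\supp\beta)$, then by \eqref{eq_weighted} it is orthogonal to all smooth functions. Hence all $k$-dimensional projections of $K$ and $L$ have equal volumes. Statement (ii) thus follows from Aleksandrov's projection theorem (\cite{gar06}, Theorem 3.3.6).
\endproof

\section{Families of minimal dimension}

\begin{Lemma} \label{lemma_criterion}
Suppose that there is an integer $r$ such that
\begin{displaymath}
 \int f(gv)q(g)\,dm(g)=0
\end{displaymath}
for all $v \in S$, all polynomials $q$ of degree at most $n-1$, and all $f \in C(S)$ which are orthogonal to the polynomials of degree at most $r$. Then the family has a finite kinematic formula.
\end{Lemma}

\proof
Given $\omega$, let $\omega'$ be obtained by projecting its coefficients orthogonally to the polynomials of degree at most $r$. By \eqref{eq_normal_cycle} and Fubini's theorem, $A_m\mu_\omega=A_m\mu_{\omega'}$. So $A_m$ maps the smooth valuations into a finite-dimensional space. By Theorem \ref{thm_dense} it has finite rank, and Lemma \ref{lemma_rank} applies.
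\endproof

\proof[Proof of Theorem \ref{thm_octonions}]
We use repeatedly that any two octonions generate an associative subalgebra.

(i) Fix $v \in S^7$. The substitution $w=av$ is an isometry of $S^7$ with inverse $a=w\bar v$. Therefore
\begin{displaymath}
 \int_{S^7} f(av)q(\iota(a))\,da=\int_{S^7} f(w)q(\iota(w\bar v))\,dw.
\end{displaymath}
The last factor is a polynomial of degree at most $7$ in $w$. Lemma \ref{lemma_criterion} applies with $r=7$.

(ii) Fix $v \in S=S^6$, and let $S^1$ be the unit circle in $\operatorname{span}(1,v)$. Write $a=a'+a''$ with $a' \in \operatorname{span}(1,v)$ and $a''$ orthogonal to this plane. For $w:=av\bar a$ we have $\langle w,v\rangle=\langle av,va\rangle=|a'|^2-|a''|^2$, that is,
\begin{displaymath}
 |a'|^2=\rho(w):=\tfrac12(1+\langle w,v\rangle).
\end{displaymath}
For $w \neq -v$ put
\begin{displaymath}
 e(w):=\frac{1-wv}{2\sqrt{\rho(w)}}.
\end{displaymath}
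This is a unit octonion with $e(w)v=we(w)$, and its component in $\operatorname{span}(1,v)$ is $\sqrt{\rho(w)}$. If $av\bar a=w$, then $\overline{e(w)}a$ commutes with $v$ and so lies in $S^1$. Conversely, $a=e(w)z$ satisfies $av\bar a=w$ for every $z \in S^1$. Hence $(w,z) \mapsto e(w)z$ is a bijection from $(S^6 \setminus \{-v\}) \times S^1$ onto the set $\{a' \neq 0\}$, which has full measure.

The measure $da$ is invariant under right multiplication by $S^1$. It is also invariant under the stabilizer $\SU(3)$ of $v$ in $\G$, which is transitive on each level set of $\rho$. The density of $|a'|^2$ under $da$ is proportional to $(1-\rho)^2$. The density of $\rho$ under the invariant measure $dw$ of $S^6$ is proportional to $\rho^2(1-\rho)^2$. It follows that
\begin{displaymath}
 da=C\rho(w)^{-2}\,dw\,dz, \qquad \re a=\sqrt{\rho(w)}\,\re z.
\end{displaymath}

Let $q$ have degree at most $6$. Then $q(\iota(a))=\sum_{j=0}^6 q_j(a)$, where $q_j$ is a homogeneous polynomial of degree $2j$. We obtain
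\begin{displaymath}
 \int_{S^7} f(av\bar a)\,q(\iota(a))(\re a)^{16}da=\int_{S^6} f(w)k(w)\,dw,
\end{displaymath}
where
\begin{displaymath}
 k(w)=C\sum_{j=0}^6 4^{-j}\rho(w)^{6-j}\int_{S^1} q_j((1-wv)z)(\re z)^{16}dz.
\end{displaymath}
This is a polynomial of degree at most $12$ in $w$. Lemma \ref{lemma_criterion} applies with $r=12$.
\endproof

\proof[Proof of Theorem \ref{thm_minimal}]
Consider a family of dimension $d$ with a finite kinematic formula. Define an operator $B$ on $C(S)$ by $Bf(v):=\int f(gv)dm(g)$. The map sending $f$ to the valuation $K \mapsto \int_S f\,dS_{n-1}(K,\cdot)$, where $S_{n-1}(K,\cdot)$ is the surface area measure, intertwines $B$ with $A_m$. By Minkowski's existence theorem, its kernel consists of the linear functions. So Lemma \ref{lemma_rank} shows that $B$ has finite rank.

Since $B$ preserves each space of spherical harmonics, it vanishes on all but finitely many of them. It therefore factors through the orthogonal projection onto the polynomials of some bounded degree, and $\sup|Bf| \leq C\|f\|_{L^1}$. In other words, the maps $F_v(p):=\iota(p)v$ satisfy
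\begin{equation} \label{eq_density}
 \beta(F_v^{-1}U) \leq C\,\mathcal{H}^{n-1}(U), \quad v \in S,\ U \subset S \text{ open}.
\end{equation}

Choose $p_0 \in M$ where the density of $\beta$ is positive, and let $l$ be the rank of $dF_v$ at $p_0$. A coordinate ball of small radius $\epsilon$ around $p_0$ has measure at least $c\epsilon^d$. By Taylor's theorem, its image under $F_v$ is contained in a box with $l$ sides of length $O(\epsilon)$ and $n-1-l$ sides of length $O(\epsilon^2)$. Letting $\epsilon \to 0$ in \eqref{eq_density} gives
\begin{displaymath}
 d \geq l+2(n-1-l)=2(n-1)-l \geq n-1.
\end{displaymath}

If $d=n-1$, then $l=n-1$ for every $v$. In coordinates around $p_0$, put $X_i:=\iota(p_0)^{-1}\partial_i\iota(p_0) \in \mathfrak{so}(V)$. The tangent vector fields $v \mapsto X_iv$, $1 \leq i \leq n-1$, are then linearly independent at every point of $S$. By the theorem of Bott--Milnor and Kervaire \cite{bomi58}, \cite{ker58}, a sphere $S^{n-1}$ with $n \geq 2$ is parallelizable only for $n=2,4,8$.

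Conversely, $\SO(2)$, $\SU(2)$ and the family in Theorem \ref{thm_octonions} (i) have dimension $n-1$ for $n=2,4,8$, respectively. For $n=3,7$ we have just shown that $\kappa(n) \geq n$. This bound is attained by $\SO(3)$ and by the family in Theorem \ref{thm_octonions} (ii). The general upper bound is Corollary \ref{cor_kin}.
\endproof

\proof[Proof of Theorem \ref{thm_submersive}]
Define $X_1,\ldots,X_d$ as in the previous proof. The vector fields $v \mapsto X_iv$ descend to $\R P^{n-1}$ and span its tangent space at every point. Hence $T\R P^{n-1} \oplus \mathcal{N}$ is trivial for some bundle $\mathcal{N}$ of rank $d-n+1$. By Hirsch's theorem \cite{hir59}, $\R P^{n-1}$ immerses in $\R^{\max\{d,n\}}$.

If $n-1$ is a power of $2$, the total Stiefel--Whitney class $w(\mathcal{N})=(1+x)^{-n}$ is non-zero in degree $n-2$. This forces $d-n+1 \geq n-2$.

In general we use a theorem of Davis \cite{dav84}: if $\alpha(j)$ denotes the number of ones in the binary expansion of $j$, then $\R P^{2(j+\alpha(j)-1)}$ does not immerse in $\R^{4j-2\alpha(j)}$. For large $n$ and $j:=\lfloor (n-1)/2\rfloor-\lceil \log_2 n\rceil$, this projective space is contained in $\R P^{n-1}$. It follows that $d>2n-4-6\lceil \log_2 n\rceil$ for large $n$.
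\endproof

We end with three questions that our results leave open.
\begin{itemize}
 \item What is the exact value of $\kappa(n)$? The first unknown case is $5 \leq \kappa(5) \leq 10$. The number $4n-10$ appears because we need Proposition \ref{prop_smooth} for \emph{products} of two matrix coefficients. For a single one, the relevant skew matrices have rank $2$ and form a cone of dimension $2n-3$. Is there always an exact family of this dimension? For $n=2^j+1$ it would be optimal among submersive families.
 \item The families in Theorem \ref{thm_octonions} are explicit, while the density in Proposition \ref{prop_sampling} is given by a Neumann series. Are there families of linear dimension for all $n$ with a polynomial parametrization and polynomial density?
 \item The kinematic formulas of a curved isotropic space are integrals over its isometry group. Do they also hold over families whose dimension is linear in that of the space?
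\end{itemize}

\end{document}
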